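\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Zn}{\mathbb Z^d}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1}.~}

\title{Morrey Sequence Spaces: two-weight embeddings and Pitt's Theorem for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haroske and Skrzypczak determined the continuous embeddings between the Morrey sequence spaces $m_{u,p}(\Zn)$ and showed that none of them is compact. We characterise continuity and compactness, and compute the norm, for all exponents, arbitrary weights, and arbitrary functions of the cubes in place of powers of their volume. We also prove Pitt's theorem for the full space $m_{u,p}$, $0<p<u<\infty$, and every quasi-Banach target. In particular, all bounded operators $m_{u,p}\to\ell_q$ are compact if, and only if, $q<\min\{2,\max\{p,1\}\}$. Finally, a conjectured value for the norm of a finite-dimensional embedding is disproved and corrected.
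\end{abstract}

\section*{Introduction}

The Morrey space $\mathcal M_{u,p}(\mathbb R^d)$, $0<p\le u<\infty$, goes back to \cite{Mor}. It consists of the functions whose $L_p$ norm on every cube $Q$ is at most a fixed multiple of $|Q|^{1/p-1/u}$. This paper concerns its discrete analogue $m_{u,p}$, introduced in \cite{GKS} for $d=1$ and by Haroske and Skrzypczak \cite{HS} in general. Its quasi-norm is
\[
\|\lambda|m_{u,p}\|=\sup_Q|Q|^{\frac1u-\frac1p}\Big(\sum_{k\in Q}|\lambda_k|^p\Big)^{\frac1p},
\]
where $Q$ runs over the dyadic cubes in $\Zn$. The main embedding result \cite[Theorem~2.1]{HS} states that
\begin{equation}\label{old}
m_{u_1,p_1}\hookrightarrow m_{u_2,p_2}\quad\Longleftrightarrow\quad u_1\le u_2\ \text{ and }\ \frac{p_2}{u_2}\le\frac{p_1}{u_1},
\end{equation}
and that such an embedding cannot be compact. In \cite{HS25} the same authors extended this to the generalised spaces $m_{\varphi,p}$ and characterised strict singularity. In both papers all cubes of the same size play the same role. Weighted Morrey sequence spaces, see e.g.\ \cite{AJ}, lack this homogeneity, and we know of no embedding criterion for them with arbitrary weights. For function spaces, weighted embeddings are studied in \cite{HS17,Liu}, and the related pointwise multipliers in \cite{Nak,LR,Ber}.

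In Section~\ref{s1} we define spaces $m_{h,p}(w)$, where $w$ is any weight and any function $h(Q)$ replaces $|Q|^{1-p/u}$. Our main result, Theorem~\ref{main} in Section~\ref{s2}, is that for all $0<p_1,p_2<\infty$,
\[
m_{h_1,p_1}(w_1)\hookrightarrow m_{h_2,p_2}(w_2)\quad\Longleftrightarrow\quad\sup_Q\frac{\Lambda(Q)}{h_2(Q)}<\infty .
\]
Here $\Lambda$ is an explicit integral built from $w_2/w_1$ and the Hausdorff content $H$ of $h_1$. For instance, if $h_1(Q)=|Q|^{1-p_1/u_1}$ and $p_1\le p_2$, then $\Lambda(Q)=\int_Q(w_2/w_1)^{p_2}\dint H$. Compact embeddings now exist, and the theorem characterises them too. It also gives the norm of the embedding.

Section~\ref{s3} deals with Pitt's theorem. By \cite[Theorem~4.3]{HS}, all bounded operators $m^{00}_{u,p}\to\ell_q$ are compact if $1<p<u$ and $1\le q<\infty$, where $m^{00}_{u,p}$ is the closure of the finite sequences. Theorem~\ref{pitt} covers the non-separable space $m_{u,p}$ as well, for all $0<p<u$ and all quasi-Banach targets $Y$: every bounded operator $m_{u,p}\to Y$ is compact if, and only if, the same is true of all bounded operators
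\[
\ell_\infty\to Y\qquad\text{and}\qquad\ell_{\max\{p,1\}}\to Y .
\]
Most of the work goes into the case $p<1$, where the answer does not depend on $p$.

In Section~\ref{s4} we settle the question of \cite[Remark~5.4]{HS} on norms of finite-dimensional embeddings.

\section{Weighted Morrey sequence spaces}\label{s1}
\subsection{Preliminaries}

A \emph{cube of level} $j\in\No$ is a set $Q_{-j,m}=2^j(m+[0,1)^d)\cap\Zn$, $m\in\Zn$, and $\D$ is the family of all cubes. Two cubes are nested or disjoint. Limits as $Q\to\infty$ are taken along the complements of finite subfamilies of $\D$. We write $|E|$ for the cardinality of a set, $\chi_E$ for its indicator, $e_n$ for the unit vectors, and $x(E)=\sum_{k\in E}x_k$ for a non-negative sequence $x$.

All operators are linear. By the Aoki--Rolewicz theorem, we may assume for a general quasi-Banach space $Y$ that $\|\cdot|Y\|^\tau$ is subadditive for some $0<\tau\le1$. We call $(X,Y)$ a \emph{Pitt pair} if every bounded operator $X\to Y$ is compact.

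\begin{lemma}\label{basic}
Let $Y$ be a quasi-Banach space.
\begin{itemize}
\item[\upshape\bfseries(i)] If $(\ell_1,Y)$ is a Pitt pair, then so is $(X,Y)$ for every Banach space $X$.
\item[\upshape\bfseries(ii)] If $U$ is a compact operator from $c_0$ or $\ell_s$, $1<s<\infty$, into $Y$, then $Ue_n\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Any bounded sequence in a Banach space is the image of $\{e_n\}$ under a bounded operator on $\ell_1$. This gives (i). In (ii), suppose $Ue_{n_i}\to y$. Then $Ny=\lim_iU(e_{n_{i+1}}+\dots+e_{n_{i+N}})$ has quasi-norm $o(N)$, so $y=0$.
\end{proof}

\subsection{The concept}

\begin{definition}
A \emph{gauge} is a function $h:\D\to(0,\infty)$ with $h(Q)\le h(Q')$ for $Q\subset Q'$. It is \emph{proper} if $h(Q)\to\infty$ along every strictly increasing sequence of cubes. For $0<p<\infty$ and a weight $w:\Zn\to(0,\infty)$, the space $m_{h,p}(w)$ consists of the complex sequences with
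\[
\|\lambda|m_{h,p}(w)\|=\sup_{Q\in\D}\Big(\frac1{h(Q)}\sum_{k\in Q}|w_k\lambda_k|^p\Big)^{\frac1p}<\infty .
\]
For $w\equiv1$ we write $m_{h,p}$, and $m^{00}_{h,p}$ for the closure of the finite sequences in it.
\end{definition}

\begin{remark}\label{regular}
These spaces are complete and contain all finite sequences, and the power $\min\{1,p\}$ of the quasi-norm is subadditive. Monotonicity of $h$ is no restriction for a space containing the finite sequences, because passing to $\inf_{Q'\supset Q}h(Q')$ leaves the quasi-norm unchanged.

We call $h$ \emph{regular} if it takes a constant value $h^{(j)}$ on the cubes of level $j$, with
\[
h^{(0)}=1,\qquad h^{(j)}\le h^{(j+1)}\le2^dh^{(j)} .
\]
Writing $h^{(j)}=2^{jd}\varphi(2^j)^{-p}$, we then obtain exactly the spaces $m_{\varphi,p}$ of \cite{HS25}. The gauge $|Q|^{1-p/u}$ gives $m_{u,p}$, and it is proper if $p<u$.
\end{remark}

\begin{lemma}\label{c0}
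Let $h$ be proper, and let $\lambda^{(n)}$ be finite, disjointly supported sequences in the unit ball of $m_{h,p}(w)$. After passing to a subsequence, we have for all bounded $\{c_n\}$, with pointwise summation,
\[
\Big\|\sum_nc_n\lambda^{(n)}\Big|m_{h,p}(w)\Big\|\le2^{1/p}\sup_n|c_n| .
\]
\end{lemma}

\begin{proof}
Put $s_n(Q)=h(Q)^{-1}\sum_{k\in Q}|w_k\lambda^{(n)}_k|^p\le1$. For fixed $n$ we have $s_n(Q)\to0$ as $Q\to\infty$. For fixed $Q$ we have $s_n(Q)=0$ for large $n$. Thus we can select and relabel a subsequence such that $s_n(Q)=0$ whenever $s_i(Q)>2^{-i}$ for some $i<n$. Then $\sum_ns_n(Q)\le2$ for all $Q$.
\end{proof}

\subsection{Contents}

For a gauge $h$ put $\eta_k=h(\{k\})$ and
\[
P=\{x\ge0:\ x(Q)\le h(Q)\text{ for all }Q\in\D\}.
\]
For a finite set $E\subset\Zn$ and non-negative sequences $a,\mu$, let
\begin{gather*}
H(E)=\inf\Big\{\sum_ih(Q_i):E\subset\bigcup_iQ_i,\ Q_i\in\D\Big\},\\
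\int_Ea\dint H=\int_0^\infty H(\{k\in E:a_k>t\})\dint t,\\
K_\mu(t,E)=\min_{A\subset E}\big(H(A)+t\mu(E\setminus A)\big).
\end{gather*}
Note that $H(\emptyset)=0$ and that $x(E)\le H(E)$ for $x\in P$.

\begin{proposition}\label{extremal}
Let $E$ be finite, $a\ge0$, and $M_r=\max_{x\in P}\sum_{k\in E}a_kx_k^r$.
\begin{itemize}
\item[\upshape\bfseries(i)] $M_1=\int_Ea\dint H$.
\item[\upshape\bfseries(ii)] If $0<r<1$ and $\mu=a^{1/(1-r)}$, then $M_r=r(1-r)\int_0^\infty K_\mu(t,E)\,t^{r-2}\dint t$.
\item[\upshape\bfseries(iii)] If $r>1$, then
\begin{equation}\label{round}
2^{-r}\int_Ea\eta^{r-1}\dint H\le M_r\le\int_Ea\eta^{r-1}\dint H .
\end{equation}
Moreover,
\begin{equation}\label{chains}
M_r=\max\sum_{i=1}^{|E|}a_{k_i}\big(H(E_i)-H(E_{i-1})\big)^r,
\end{equation}
with the maximum over all enumerations $k_1,k_2,\dots$ of $E$, and $E_i=\{k_1,\dots,k_i\}$.
\end{itemize}
\end{proposition}

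\begin{proof}
It suffices to consider $x$ supported in $E$. Since $h$ is monotone, only finitely many of the constraints defining $P$ then matter. Call $Q$ \emph{saturated} if $x(Q)=h(Q)$. We shall use the following fact.
\begin{equation}\label{sat}
\begin{gathered}
\text{If $x\in P$ is supported in a finite set $A$, and each point}\\
\text{of $A$ lies in a saturated cube, then $x(A)=H(A)$.}
\end{gathered}
\end{equation}
Indeed, choose such a cube for each point. The maximal chosen cubes $Q_i$ are disjoint and cover $A$, so $x(A)=\sum_ih(Q_i)\ge H(A)$.

\step1 Enumerate $E$. Starting from $x=0$, raise $x_{k_1},x_{k_2},\dots$ in turn as far as $P$ allows. By \eqref{sat}, the resulting \emph{greedy} sequence satisfies $x(E_i)=H(E_i)$ for all $i$. For any $x\in P$,
\[
\sum_{k\in E}a_kx_k=\int_0^\infty x(\{k\in E:a_k>t\})\dint t\le\int_Ea\dint H .
\]
Equality holds for the greedy sequence of an enumeration with $a_{k_1}\ge a_{k_2}\ge\cdots$. This proves (i).

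\step2 For $0<r<1$, direct integration gives
\[
\mu_k^{1-r}x_k^r=r(1-r)\int_0^\infty\min\{x_k,t\mu_k\}\,t^{r-2}\dint t .
\]
Every $x\in P$ satisfies $\sum_{k\in E}\min\{x_k,t\mu_k\}\le K_\mu(t,E)$. So (ii) follows once we find a single $x\in P$ with equality for all $t$.

Start from $0$ and let each coordinate $k\in E$ grow with speed $\mu_k$. When a cube becomes saturated, freeze all coordinates in it. The sequence stays in $P$ and reaches a final state $x$ in finite time. Its state at time $t$ is $x^t_k=\min\{x_k,t\mu_k\}$. Let $A_t\subset E$ be the set frozen at that time. A cube saturated for $x^t$ meets $E$ only in $A_t$, so \eqref{sat} applies to $x^t\chi_{A_t}$. Hence
\[
x^t(E)=H(A_t)+t\mu(E\setminus A_t)\ge K_\mu(t,E).
\]

\step3 Let $r>1$ and $c=a\eta^{r-1}$. The upper bound in \eqref{round} follows from $x_k\le\eta_k$ and (i). For the lower bound, take $x\in P$ supported in $E$ with $\sum c_kx_k=\int_Ec\dint H$. Call $k$ \emph{fractional} if $0<x_k<\eta_k$.

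Treat the cubes meeting $E$ in order of increasing level. While the current cube contains two fractional points $k,l$, say with $c_k\ge c_l$, move mass from $l$ to $k$ until one of them ceases to be fractional. There are only finitely many moves. At the end, raise each remaining fractional coordinate to $\eta_k$. The result $y$ satisfies $y_k\in\{0,\eta_k\}$ and $\sum c_ky_k\ge\int_Ec\dint H$.

The mass of a cube $Q$ does not change until $Q$ has been treated. Afterwards at most one of its coordinates changes, and it gains at most $\eta_k\le h(Q)$. Therefore $y/2\in P$, and
\[
M_r\ge\sum a_k(y_k/2)^r=2^{-r}\sum c_ky_k .
\]

\step4 Let $x$ maximise the convex function $f(x)=\sum_{k\in E}a_kx_k^r$ on $P$. By Step~1, some greedy sequence $y$ maximises $\langle\nabla f(x),\cdot\rangle$ on $P$. Then $f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle\ge f(x)$, which proves \eqref{chains}.
\end{proof}

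\begin{remark}
The tools in this proof are known. Part (i) is a dyadic form of Frostman's lemma and of Adams' duality theorem \cite{Ad}, see also \cite{AX}, and Step~1 is Edmonds' greedy algorithm \cite{Ed}. The sequence in Step~2 is Fujishige's lexicographically optimal base \cite{Fu}. Step~3 is a variant of pipage rounding \cite{AS}.
\end{remark}

\section{Embeddings}\label{s2}

Let $h_1,h_2$ be gauges, $w_1,w_2$ weights and $0<p_1,p_2<\infty$. Put $v=w_2/w_1$ and $r=p_2/p_1$, and let $P,H,\eta,K$ refer to $h_1$. For finite $E$ define
\[
\Lambda(E)=\begin{cases}
\displaystyle\int_Ev^{p_2}\eta^{r-1}\dint H,&p_1\le p_2,\\[3mm]
\displaystyle r(1-r)\int_0^\infty K_\mu(t,E)\,t^{r-2}\dint t,\quad\mu=v^{\frac{p_1p_2}{p_1-p_2}},&p_1>p_2.
\end{cases}
\]
By Proposition~\ref{extremal}(i),(ii), $\Lambda$ is monotone and subadditive in $E$, and monotone and homogeneous in $v^{p_2}$. With $Z_n=\{k\in\Zn:|k|<n\}$, so that $Z_0=\emptyset$, put
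\[
\beta(Q)=\Big(\frac{\Lambda(Q)}{h_2(Q)}\Big)^{\frac1{p_2}},\qquad
B_n=\sup_{Q\in\D}\Big(\frac{\Lambda(Q\setminus Z_n)}{h_2(Q)}\Big)^{\frac1{p_2}},\qquad B_\infty=\lim_{n\to\infty}B_n .
\]
Recall that the essential norm $\|T\|_e$ is the distance from $T$ to the compact operators. An operator is strictly singular if it is bounded below on no infinite-dimensional subspace.

\begin{theorem}\label{main}
Let $\kappa=1$ if $p_2\le p_1$, and $\kappa=2^{-1/p_1}$ otherwise. Consider
\[
\id:m_{h_1,p_1}(w_1)\to m_{h_2,p_2}(w_2).
\]
\begin{itemize}
\item[\upshape\bfseries(i)] This is a continuous embedding if, and only if, $B_0=\sup_Q\beta(Q)<\infty$. In that case $\kappa B_0\le\|\id\|\le B_0$.
\item[\upshape\bfseries(ii)] It is a compact embedding if, and only if, $B_\infty=0$. If $h_2$ is proper, then $B_\infty=\limsup_{Q\to\infty}\beta(Q)$.
\item[\upshape\bfseries(iii)] Let $h_1$ be proper and $B_0<\infty$. Then $\kappa B_\infty\le\|\id\|_e\le B_\infty$, and $\id$ is strictly singular if, and only if, it is compact.
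\end{itemize}
For $p_1<p_2$ all assertions hold with $\kappa=1$ if $\Lambda(E)$ is replaced by the maximum in \eqref{chains} with $a=v^{p_2}$.
\end{theorem}

\begin{proof}
Write $X_i=m_{h_i,p_i}(w_i)$ and
\[
\alpha_n=\sup\big\{\|\lambda\chi_{\Zn\setminus Z_n}|X_2\|:\ \|\lambda|X_1\|\le1\big\},\qquad\alpha_\infty=\lim_{n\to\infty}\alpha_n .
\]

\step1 The substitution $x_k=|w_{1,k}\lambda_k|^{p_1}$ maps the unit ball of $X_1$ onto $P$, and $|w_{2,k}\lambda_k|^{p_2}=v_k^{p_2}x_k^r$. Interchanging two suprema, we get
\[
\alpha_n^{p_2}=\sup_{Q\in\D}\frac1{h_2(Q)}\max_{x\in P}\sum_{k\in Q\setminus Z_n}v_k^{p_2}x_k^r .
\]
Proposition~\ref{extremal} gives $\kappa B_n\le\alpha_n\le B_n$, and the case $n=0$ is (i). If \eqref{chains} is used instead, then $\alpha_n=B_n$, and $\Lambda$ is still monotone and subadditive. So the following steps also prove the last assertion.

\step2 If $\alpha_\infty=0$, then $\id$ is a uniform limit of bounded finite rank operators, hence compact. Now let $0<\delta<\alpha_\infty$. The quasi-norm of $X_2$ is a supremum of finite sums. Thus we can successively choose finite, disjointly supported sequences with
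\[
\|\lambda^{(n)}|X_1\|\le1,\qquad\|\lambda^{(n)}|X_2\|>\delta .
\]
They are $\delta$-separated in $X_2$, so $\id$ is not compact.

Next, we have
\[
\Lambda(Q\setminus Z_n)\le\Lambda(Q)\le\Lambda(Q\setminus Z_n)+\Lambda(Q\cap Z_n).
\]
Any finite family of cubes lies in some $Z_n$, so the first inequality gives $B_\infty\le\limsup\beta(Q)$. If $h_2$ is proper, then $\Lambda(Q\cap Z_n)/h_2(Q)\to0$ as $Q\to\infty$. The second inequality then gives $\limsup\beta(Q)\le B_n$ for every $n$. This proves (ii).

\step3 Clearly $\|\id\|_e\le\alpha_\infty$, and compact operators are strictly singular. Let $h_1$ be proper and $0<\delta<\alpha_\infty$. Apply Lemma~\ref{c0} to the sequences of Step~2. We obtain a bounded operator $J:c_0\to X_1$ with $Je_n=\lambda^{(n)}$ and $\|Jc|X_2\|\ge\delta\|c|c_0\|$. Hence $\id$ is bounded below on $J(c_0)$. If $U:X_1\to X_2$ is compact, then $UJe_n\to0$ by Lemma~\ref{basic}(ii), and so $\|\id-U\|\ge\delta$. Thus $\|\id\|_e=\alpha_\infty$.
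\end{proof}

\begin{remark}\label{unweighted}
The earlier criteria are the case of regular gauges and $v\equiv1$. Then $h_1(Q)|Q|^{-1}\chi_Q\in P$, whence $H(Q)=h_1(Q)$ and $K_\mu(t,Q)=\min\{h_1(Q),t|Q|\}$. So $\Lambda(Q)$ equals $h_1(Q)$ for $r\ge1$ and $|Q|^{1-r}h_1(Q)^r$ for $r<1$. In the notation of Remark~\ref{regular},
\[
\beta(Q_{-j,m})=\varphi_2(2^j)\,\varphi_1(2^j)^{-\varrho},\qquad\varrho=\min\{1,p_1/p_2\}.
\]
This recovers the continuity criterion of \cite{HS25}. For $\varphi_i(t)=t^{d/u_i}$ it becomes $1/u_2\le\varrho/u_1$, which is \eqref{old}. The cubes of level $0$ give $B_\infty\ge1$, which excludes compactness.
\end{remark}

\begin{corollary}
Let $0<p_1\le u_1<\infty$, $0<p_2<u_2<\infty$, $h_i(Q)=|Q|^{1-p_i/u_i}$ and $v_k=(1+|k|)^{-\alpha}$, $\alpha\in\mathbb R$. Put $\gamma=d(1/u_2-\varrho/u_1)$. Then $\id$ is continuous if, and only if, $\alpha\ge\max\{\gamma,0\}$. It is compact if, and only if, $\alpha>\max\{\gamma,0\}$.
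\end{corollary}

\begin{proof}
If $m\notin\{0,-1\}^d$, then $1+|k|\sim2^j|m|$ on $Q_{-j,m}$. By Remark~\ref{unweighted}, $\beta(Q_{-j,m})\sim|m|^{-\alpha}2^{j(\gamma-\alpha)}$, which leads to the stated conditions. Each remaining cube $Q$ of level $j$ is the union of one point and of $2^d-1$ cubes of the first kind, with $|m|\sim1$, from each level $i<j$. Hence
\[
\beta(Q)^{p_2}\le C\sum_{i=0}^j2^{(i-j)d(1-p_2/u_2)}\,2^{i(\gamma-\alpha)p_2}.
\]
This is bounded if $\alpha\ge\gamma$ and tends to $0$ if $\alpha>\gamma$.
\end{proof}

\begin{remark}
Step~1 also applies when $v$ has zeros, so $B_0$ describes all pointwise multipliers $m_{h_1,p_1}\to m_{h_2,p_2}$. For function spaces, Lemari\'e-Rieusset \cite{LR} determined when the multipliers form a Morrey space. Here, too, they need not. Let $h_i(Q)=|Q|^{\theta_i}$, $0\le\theta_2<\theta_1<1$, and $p_1\le p_2$. The rounding in Proposition~\ref{extremal} yields $E\subset Q$ with $|E|\sim H(E)\sim|Q|^{\theta_1}$. The multipliers $\chi_E$ and $\chi_Q$ both have norm $\sim|Q|^{(\theta_1-\theta_2)/p_2}$, whereas $\|\chi_E|m_{u,p}\|\le|E|^{1/u}=o(\|\chi_Q|m_{u,p}\|)$ as $|Q|\to\infty$.
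\end{remark}

\section{Pitt's compactness theorem}\label{s3}

We first recall the classical results.

\begin{theorem}[\cite{Pitt,Ros}]\label{classical}
Let $1\le s,q<\infty$. Then $(c_0,\ell_q)$ is a Pitt pair. Further, $(\ell_s,\ell_q)$ is a Pitt pair if, and only if, $q<s$, and $(\ell_\infty,\ell_q)$ is one if, and only if, $q<2$.
\end{theorem}

In this section $Y$ is a quasi-Banach space and $h$ is a regular gauge with
\begin{equation}\label{nondeg}
h^{(j)}\to\infty,\qquad2^{-jd}h^{(j)}\to0 .
\end{equation}
This excludes only $m_{h,p}=\ell_p$ and $m_{h,p}=\ell_\infty$, and it includes $m_{u,p}$ for $0<p<u<\infty$.

Every cube lies in one orthant, so $m_{h,p}$ is a direct sum of $2^d$ copies of the corresponding space over $\No^d$. Interlacing binary digits identifies $\No^d$ with $\No$, and the cubes of level $j$ with the intervals $[m2^{jd},(m+1)2^{jd})$. It therefore suffices to study the resulting space $X$ over $\No$. We abbreviate the quasi-norms of $X$ and $Y$ to $\|\cdot\|$, note that $|\lambda_k|\le\|\lambda\|$, and put
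\[
I(\lambda)=\{\zeta:|\zeta_k|\le|\lambda_k|\text{ for all }k\}.
\]
This set is the image of the unit ball of $\ell_\infty$ under $g\mapsto g\lambda$. So if $(\ell_\infty,Y)$ is a Pitt pair, then $T(I(\lambda))$ is totally bounded for every bounded $T:X\to Y$.

A bounded operator $S:X\to Y$ is called \emph{diffuse} if, for all $\lambda\in X$ and $\ve>0$, there is a finite partition of $\No$ such that $\|S\zeta\|\le\ve$ whenever $\zeta\in I(\lambda)$ is supported in a single cell. The next three lemmas handle the case $p<1$.

\begin{lemma}\label{split}
If $(\ell_1,Y)$ is a Pitt pair, then every bounded $T:X\to Y$ is the sum of a compact and a diffuse operator.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, sequences in $Y$ have the property
\begin{equation}\label{noc0}
\Big\|\sum_{n\le N}c_ny_n\Big\|\le C\max_n|c_n|\ \text{ for all }N,\ \{c_n\}\quad\Longrightarrow\quad y_n\to0 .
\end{equation}

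\step1 Let $\omega$ be an ultrafilter on $\No$, principal or not, and let $\lambda\in X$, $\ve>0$. There is $A\in\omega$ such that $\|T(\zeta\chi_{A\setminus B})\|\le\ve$ for all $B\in\omega$ and $\zeta\in I(\lambda)$. Otherwise we would find decreasing sets $A_n\in\omega$ and $\zeta^{(n)}\in I(\lambda)$, supported in $A_n\setminus A_{n+1}$, with $\|T\zeta^{(n)}\|>\ve$, contrary to \eqref{noc0}. Hence the limit
\[
T_\omega\zeta=\lim_{A\in\omega}T(\zeta\chi_A)
\]
along shrinking sets exists, uniformly on each $I(\lambda)$. The map $T\mapsto T_\omega$ is linear, $\|T_\omega\|\le\|T\|$, and
\begin{equation}\label{mult}
T_\omega(g\zeta)=(\lim\nolimits_\omega g)\,T_\omega\zeta,\qquad g\in\ell_\infty .
\end{equation}
Any $\zeta,\zeta'\in X$ are products of $|\zeta|+|\zeta'|$ with bounded sequences, so $T_\omega$ has rank at most one. For a finite set $F$ of ultrafilters put $T_F=\sum_{\omega\in F}T_\omega$.

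\step2 We make two observations. First, call two ultrafilters \emph{$j$-equivalent} if they have the same image under $k\mapsto\lfloor2^{-jd}k\rfloor$. An ultrafilter is determined by this image and by the residue class modulo $2^{jd}$ which it contains. So the equivalence classes are finite. If $\omega,\omega'$ are not $j$-equivalent, there are $A\in\omega$ and $A'\in\omega'$ such that no cube of level at most $j$ meets both.

Secondly, if $\|\lambda\|\le1$ and $L\in\N$, then every ultrafilter contains a set $A$ with
\begin{equation}\label{thin}
\sum_{k\in Q\cap A}|\lambda_k|^p\le\frac{h(Q)}L+2\qquad\text{for all cubes }Q .
\end{equation}
To see this, distribute $k=0,1,2,\dots$, with masses $|\lambda_k|^p\le1$, among $L$ classes, always choosing a currently lightest class. At any moment the mass of each class is within $1$ of the average. Since cubes are intervals, every class satisfies \eqref{thin}. One of the classes belongs to the ultrafilter.

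\step3 We claim that the net $\{T_F\}$ converges in the operator quasi-norm. If not, there is $\delta>0$ such that every finite set of ultrafilters is disjoint from some $F$ with $\|T_F\|>\delta$. Choose successively $j_n$, $F_n$ and $\lambda^{(n)}$ with
\[
h^{(j_n)}\ge2\sum_{i<n}|F_i|,\qquad\|\lambda^{(n)}\|\le1,\qquad\|T_{F_n}\lambda^{(n)}\|>\delta,
\]
and such that no member of $F_n$ is $j_n$-equivalent to a member of $\bigcup_{i<n}F_i$.

Fix $N$ and put $L=\sum_{n\le N}|F_n|$. By Step~2, for $\omega\in F_n$, $n\le N$, we can choose pairwise disjoint sets $A_\omega\in\omega$ with the following properties. Each $A_\omega$ satisfies \eqref{thin} for $\lambda^{(n)}$. With $A_n=\bigcup_{\omega\in F_n}A_\omega$, no cube of level at most $j_n$ meets both $A_n$ and some $A_i$, $i<n$.

Given a cube $Q$ meeting one of the $A_n$, take the largest such $n$. If $Q$ also meets an earlier set, then its level exceeds $j_n$, and so
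\[
\sum_{i<n}\ \sum_{k\in Q\cap A_i}|\lambda^{(i)}_k|^p\le\sum_{i<n}|F_i|\Big(\frac{h(Q)}L+2\Big)\le2h(Q).
\]
The set $A_n$ itself contributes at most $h(Q)$. Hence
\[
\Big\|\sum_{n\le N}c_n\lambda^{(n)}\chi_{A_n}\Big\|\le3^{1/p}\max_n|c_n| .
\]
This remains true when the sets $A_\omega$ shrink. Applying $T$ and passing to the limit, we see that $y_n=T_{F_n}\lambda^{(n)}$ violates \eqref{noc0}. This proves the claim.

\step4 The operator $T_0=\lim_FT_F$ is compact. Put $S=T-T_0$. By \eqref{mult}, $(T_F)_\omega=T_\omega$ for $\omega\in F$, so $S_\omega=0$ for every $\omega$. Given $\lambda$ and $\ve$, Step~1 applied to $S$ shows that every ultrafilter contains a set $A$ with $\|S(\zeta\chi_A)\|\le\ve$ for all $\zeta\in I(\lambda)$. Finitely many such sets cover $\No$, since otherwise their complements would lie in a common ultrafilter. Thus $S$ is diffuse.
\end{proof}

\begin{lemma}\label{signs}
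Let $(\ell_\infty,Y)$ be a Pitt pair, $S:X\to Y$ diffuse and $\lambda\in X$. Let $\mathcal G$ be a family of disjoint subsets of $\No$, each with one or two elements. Consider the sequences $\sigma$ which equal $\pm1$ on $\bigcup\mathcal G$, vanish elsewhere, and take opposite values on each pair in $\mathcal G$. Then $\inf_\sigma\|S(\sigma\lambda)\|=0$.
\end{lemma}

\begin{proof}
Fix one such sequence $\sigma^0$ and $\ve>0$. Let $y_1,\dots,y_N$ be an $\ve$-net of $S(I(\lambda))$ for the metric $\|y-y'\|^\tau$. The map
\[
\Psi:Y\to\mathbb R^N,\qquad\Psi(y)=\big(\|y-y_i\|^\tau-\|y+y_i\|^\tau\big)_{i=1}^N,
\]
is odd and continuous. If $y\in S(I(\lambda))$ and $\Psi(y)=0$, then for a suitable $i$,
\[
\|y\|^\tau\le\|2y\|^\tau\le\|y-y_i\|^\tau+\|y+y_i\|^\tau\le2\ve .
\]

Choose a finite partition such that $\|S\zeta\|^\tau\le\ve/N$ for all $\zeta\in I(\lambda)$ supported in one cell. Group the members of $\mathcal G$ according to the cells they meet. This splits $\bigcup\mathcal G$ into sets $D_1,\dots,D_L$. Each is a union of members of $\mathcal G$ and is covered by two cells.

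For $\xi$ in the unit sphere of $\mathbb R^{N+1}$, cut $[0,L]$ into consecutive intervals of lengths $L\xi_0^2,\dots,L\xi_N^2$. Let $f_\xi$ equal $\operatorname{sgn}\xi_i$ on the $i$th interval, and put
\[
t_l(\xi)=\int_{l-1}^lf_\xi(t)\dint t,\qquad y(\xi)=S\Big(\sum_{l=1}^Lt_l(\xi)\,\sigma^0\lambda\chi_{D_l}\Big)\in S(I(\lambda)).
\]
The map $\xi\mapsto y(\xi)$ is odd and continuous. By the Borsuk--Ulam theorem, $\Psi(y(\xi))=0$ for some $\xi$. There are at most $N$ cuts, so at most $N$ of the numbers $t_l(\xi)\in[-1,1]$ differ from $\pm1$. Replacing each of them by a nearest sign gives an admissible $\sigma$ with
\[
\|S(\sigma\lambda)\|^\tau\le2\ve+N\cdot\frac{2\ve}N=4\ve .\qedhere
\]
\end{proof}

\begin{lemma}\label{envelope}
Let $0<p<1$, let $(\ell_\infty,Y)$ be a Pitt pair and $S:X\to Y$ diffuse. Then, for all $\lambda\in X$,
\[
\|S\lambda\|\le C_p\|S\|\,\|\lambda\|_*,\qquad\text{where}\quad\|\lambda\|_*=\sup_Q\frac1{h(Q)}\sum_{k\in Q}|\lambda_k| .
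\]
\end{lemma}

\begin{proof}
Let $\lambda\in X$ and $\|\lambda\|_*\le1$, so that $|\lambda_k|\le1$. Choose $M\in\N$ with $2^{p-M(1-p)}\|\lambda\|^p\le1$. Put $E_i(\zeta)=\{k:2^{-i-1}<|\zeta_k|\le2^{-i}\}$.

Starting from $\lambda^{(M)}=\lambda$, we construct $\lambda^{(s-1)}$ for $s=M,\dots,1$. Split each set $E_i(\lambda^{(s)})$, $i\ge s$, into pairs of consecutive elements, possibly with a last singleton. Apply Lemma~\ref{signs} to the family of all these pairs and singletons, and put $\lambda^{(s-1)}=(1+\sigma)\lambda^{(s)}\in X$. In each pair one entry is doubled and the other is deleted, and all entries remain at most $1$ in modulus. The signs can be chosen so that $\|S\lambda-S\lambda^{(0)}\|$ is arbitrarily small. It therefore suffices to show that $\|\lambda^{(0)}\|\le C_p$.

Fix a cube $Q$ and put $n_i^s=|Q\cap E_i(\lambda^{(s)})|$. Since $Q$ is an interval, for $i\ge s\ge1$ all but at most two of these points belong to pairs contained in $Q$. Hence $n_i^{s-1}=n_i^s$ for $i<s-1$, and
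\[
n_{s-1}^{s-1}\le n_{s-1}^s+\tfrac12n_s^s+1,\qquad n_i^{s-1}\le\tfrac12n_{i+1}^s+1\quad(i\ge s).
\]
Iteration gives
\[
n_0^0\le\sum_{i=0}^M2^{-i}n_i^M+2,\qquad n_i^0\le2^{-M}n_{i+M}^M+2\quad(i\ge1).
\]
Using $h(Q)\ge1$, we conclude that
\begin{align*}
\sum_{k\in Q}|\lambda^{(0)}_k|^p\le\sum_{i\ge0}2^{-ip}n_i^0
&\le2\sum_{k\in Q}|\lambda_k|+2^{p-M(1-p)}\sum_{k\in Q}|\lambda_k|^p+\frac2{1-2^{-p}}\\
&\le\Big(3+\frac2{1-2^{-p}}\Big)h(Q).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{pitt}
Let $0<p<\infty$, let $h$ be a regular gauge satisfying \eqref{nondeg}, and let $Y$ be a quasi-Banach space.
\begin{itemize}
\item[\upshape\bfseries(i)] $(m^{00}_{h,p},Y)$ is a Pitt pair if, and only if, $(c_0,Y)$ is one.
\item[\upshape\bfseries(ii)] $(m_{h,p},Y)$ is a Pitt pair if, and only if, both $(\ell_\infty,Y)$ and $(\ell_{\max\{p,1\}},Y)$ are.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X^{00}$ be the closure of the finite sequences in $X$, and put $s=\max\{p,1\}$.

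\step1 Lemma~\ref{c0}, applied to the unit vectors, yields an infinite set $A$ with $\chi_A\in X$. Multiplication by $\chi_A$ projects $X$ onto a copy of $\ell_\infty$ and $X^{00}$ onto a copy of $c_0$. So the conditions involving $c_0$ and $\ell_\infty$ are necessary.

Now let $T:X^{00}\to Y$ be bounded and not compact. Then $T$ is not the uniform limit of the operators $\lambda\mapsto T(\lambda\chi_{[0,n)})$. Hence there are finite, disjointly supported $\lambda^{(n)}$ in the unit ball with $\inf_n\|T\lambda^{(n)}\|>0$. By Lemmas~\ref{c0} and~\ref{basic}(ii), $(c_0,Y)$ is not a Pitt pair. This proves (i).

\step2 We show that the condition involving $\ell_s$ is necessary. Let
\[
g(t)=\inf_jh^{(j)}(1+2^{-jd}t),\qquad t\ge0 .
\]
This function is continuous and concave, $g(0)=1$, and $h^{(j)}\le g(2^{jd})\le2h^{(j)}$ by regularity. By \eqref{nondeg}, $g$ increases strictly to $\infty$ and $g(t)/t\to0$. So the integers $a_i=\lfloor g^{-1}(i)\rfloor$, $i\in\N$, satisfy $a_{i+1}-a_i\to\infty$. For $n\in\N$ choose $i_n$ with $a_{i+1}-a_i>n$ for all $i\ge i_n$. Then the sets $A_n=\{a_i+n:i\ge i_n\}$ are disjoint.

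For $a,L\in\No$, the number of indices $i$ with $a\le a_i<a+L$ is at most $g(a+L)-g(a)+1\le g(L)$. Hence $\|\chi_{A_n}\|\le2^{1/p}$. Fix a free ultrafilter $\omega$ on $\N$ and define
\[
(R\lambda)_n=\lim_{M\to\omega}\frac1M\sum_{i_n\le i<M}\lambda_{a_i+n}.
\]
Then $R\chi_{A_n}=e_n$. If $j$ is minimal with $h^{(j)}\ge M$, then $a_M\le2^{jd}$ and $h^{(j)}\le2^dM$. For $\|\lambda\|\le1$, Jensen's inequality and $|\lambda_k|^s\le|\lambda_k|^p$ give
\[
\sum_n\Big|\frac1M\sum_{i_n\le i<M}\lambda_{a_i+n}\Big|^s\le\frac1M\sum_{k<2^{jd}}|\lambda_k|^p\le2^d .
\]
So $R:X\to\ell_s$ is bounded.

Let $(X,Y)$ be a Pitt pair and $U:\ell_s\to Y$ bounded. If $p\ge1$, then $J:e_n\mapsto\chi_{A_n}$ is bounded from $\ell_p$ into $X$, since the $A_n$ are disjoint. Thus $U=(UR)J$ is compact. If $p<1$, take a bounded sequence $c^{(n)}$ in $\ell_1$ and define $V:\ell_1\to\ell_1$ by $Ve_n=c^{(n)}$. Then $Uc^{(n)}=UVR\chi_{A_n}$ has a convergent subsequence, so again $U$ is compact.

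\step3 We prove sufficiency for $p>1$. Let $T:X\to Y$ be bounded. A bounded, disjointly supported sequence in $X$ is the image of $\{e_n\}$ under a bounded operator on $\ell_p$. By Lemma~\ref{basic}(ii), $T$ maps it to a null sequence.

Let $\delta>0$. We claim that there is $\zeta\in X$ such that $\|T\lambda\|\le\delta$ whenever $\|\lambda\|\le1$ and $|\lambda|>|\zeta|$ on the support of $\lambda$. Otherwise we find $\lambda^{(n)}$ in the unit ball with $\|T\lambda^{(n)}\|>\delta$ and $|\lambda^{(n)}|>2^n\sum_{i<n}|\lambda^{(i)}|$ on the support of $\lambda^{(n)}$. Delete from $\lambda^{(n)}$ the entries lying in the support of a later sequence. The deleted part is dominated by $\sum_{i>n}2^{-i}|\lambda^{(i)}|$, so its norm is at most $2^{-n}$. The remaining parts are disjointly supported. Hence $T\lambda^{(n)}\to0$, a contradiction.

By the claim, the image of the unit ball lies within $\delta$ of the totally bounded set $T(I(\zeta))$. As $\delta$ is arbitrary, $T$ is compact.

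\step4 Sufficiency for $p=1$ is Lemma~\ref{basic}(i). For $p<1$, by Lemma~\ref{split}, it is enough to treat a diffuse operator $S$. By Lemma~\ref{envelope} it extends to the completion of $(X,\|\cdot\|_*)$. This is a Banach space, so the extension is compact by Lemma~\ref{basic}(i). Finally, $\|\lambda\|\le1$ implies $|\lambda_k|\le|\lambda_k|^p$, and thus $\|\lambda\|_*\le1$. So $S$ is compact on $X$.
\end{proof}

\begin{corollary}\label{lq}
Let $0<p<u<\infty$ and $0<q<\infty$. Every bounded operator $m^{00}_{u,p}\to\ell_q$ is compact. Every bounded operator $m_{u,p}\to\ell_q$ is compact if, and only if,
\[
q<\min\{2,\max\{p,1\}\}.
\]
\end{corollary}

\begin{proof}
For $q\ge1$ combine Theorems~\ref{classical} and~\ref{pitt}. For $q<1$ it suffices, by Lemma~\ref{basic}(i), to check the known fact that $(\ell_1,\ell_q)$ is a Pitt pair. Suppose that $U:\ell_1\to\ell_q$ is bounded and not compact. Taking differences along a subsequence, we find bounded $c^{(n)}$ such that $Uc^{(n)}\to0$ coordinatewise and $\|Uc^{(n)}\|\ge\delta>0$. Along a further subsequence there are disjointly supported $y_n$ with $\sum_n\|Uc^{(n)}-y_n\|^q\le1$. Then
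\[
N\delta^q-2\le\Big\|U\sum_{n\le N}c^{(n)}\Big\|^q\le CN^q
\]
for all $N$, which is impossible.
\end{proof}

\begin{remark}
For $p>1$ and $q\ge1$, the first assertion of Corollary~\ref{lq} is \cite[Theorem~4.3]{HS}. The resemblance of $m^{00}_{u,p}$ to $c_0$, on which Lemma~\ref{c0} rests, was observed in that paper. Step~3 of the proof of Theorem~\ref{pitt} is the standard argument for M-weakly compact operators on Banach lattices, cf.\ \cite{AB}. The use of signs for $p<1$ is modelled on Kalton's theorem that $L_p$ then admits no non-zero compact operator \cite{Kal}, and on narrow operators \cite{PR}. Lemma~\ref{signs} borrows Pinkus' proof of the Hobby--Rice theorem \cite{Pin}. Rounding one binary digit at a time, as in Lemma~\ref{envelope}, comes from discrepancy theory \cite{LSV}.
\end{remark}

\section{Finite dimensional Morrey sequence spaces}\label{s4}

Let $m^{2^{jd}}_{u,p}$ be the subspace of $m_{u,p}$ of sequences supported in $Q_{-j,0}$. The norm of $\id_j:m^{2^{jd}}_{u_1,p_1}\to m^{2^{jd}}_{u_2,p_2}$ was found in \cite[Lemma~5.3]{HS}, except when
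\begin{equation}\label{rest}
p_1<p_2\qquad\text{and}\qquad\frac{p_2}{u_2}>\frac{p_1}{u_1}.
\end{equation}
In that case it was shown that
\begin{equation}\label{conj}
\|\id_j\|\le2^{jd(\frac1{u_2}-\frac{p_1}{u_1p_2})},
\end{equation}
with a converse up to a constant. Equality was conjectured in \cite[Remark~5.4]{HS}.

\begin{proposition}
Let $0<p_i\le u_i<\infty$ satisfy \eqref{rest}, and put $b=2^{d(1-p_1/u_1)}$. The inequality \eqref{conj} is strict whenever $b^j$ is not an integer. For all sufficiently large $j$,
\[
\|\id_j\|=2^{jd(\frac1{u_2}-\frac1{p_2})}\Big(\lfloor b^j\rfloor+\big(b^j-\lfloor b^j\rfloor\big)^{p_2/p_1}\Big)^{1/p_2}.
\]
\end{proposition}

\begin{proof}
Put $r=p_2/p_1>1$, $\theta=1-p_1/u_1$ and $b_2=2^{d(1-p_2/u_2)}$, so that $1\le b_2<b<2^d$. Let $P$ refer to the gauge $|Q|^\theta$, and let $N_\nu=\max_{x\in P}\sum_{k\in Q_{-\nu,0}}x_k^r$. As in the proof of Theorem~\ref{main},
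\[
\|\id_j\|^{p_2}=\max_{0\le\nu\le j}b_2^{-\nu}N_\nu,
\]
while the $p_2$th power of the right side of \eqref{conj} is $(b/b_2)^j$. A vertex of the polytope $\{0\le x_k\le1,\ \sum x_k\le b^\nu\}$ has at most one non-integer coordinate. By convexity,
\begin{equation}\label{Nnu}
N_\nu\le\lfloor b^\nu\rfloor+(b^\nu-\lfloor b^\nu\rfloor)^r\le b^\nu .
\end{equation}
The last inequality is strict unless $b^\nu$ is an integer. This proves the first assertion.

Identify $Q_{-\nu,0}$ with $[0,2^{\nu d})$ as in Section~\ref{s3}. Put $n=\lceil b^\nu\rceil$ and mark the $n$ distinct points $\lfloor i2^{\nu d}/n\rfloor$, $0\le i<n$. A cube of level $\nu-s$, $1\le s\le\nu$, contains at most $\lceil n2^{-sd}\rceil=\lceil b^\nu2^{-sd}\rceil$ of them. If $s\ge\theta\nu$, this number is $1$. If $s<\theta\nu$ and $\nu$ is large, then
\[
b^{\nu-s}-b^\nu2^{-sd}\ge b^{(1-\theta)\nu}(1-2^{-d}b)\ge1 .
\]
In both cases the cube contains at most $b^{\nu-s}$ marked points. Give mass $1$ to $\lfloor b^\nu\rfloor$ marked points, and mass $b^\nu-\lfloor b^\nu\rfloor$ to the remaining one, if there is one. This sequence lies in $P$. So the first inequality in \eqref{Nnu} is an equality for large $\nu$. Finally, for large $j$ and all $\nu<j$,
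\[
b_2^{-\nu}N_\nu\le(b/b_2)^{j-1}\le b_2^{-j}(b^j-1)\le b_2^{-j}N_j .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} D.~R. Adams, A note on Choquet integrals with respect to Hausdorff capacity, in: \emph{Function Spaces and Applications}, Lecture Notes in Math. 1302, Springer, 1988, 115--124.
\bibitem{AX} D.~R. Adams, J. Xiao, Nonlinear potential analysis on Morrey spaces and their capacities, \emph{Indiana Univ. Math. J.} 53 (2004), 1629--1663.
\bibitem{AS} A.~A. Ageev, M.~I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.
\bibitem{AJ} R. Aliev, A. Jabiyev, Boundedness of the discrete Hilbert transform on discrete weighted Morrey spaces, arXiv:2601.05618.
\bibitem{AB} C.~D. Aliprantis, O. Burkinshaw, \emph{Positive Operators}, Academic Press, 1985.
\bibitem{Ber} E.~I. Berezhnoi, Multipliers for global Morrey spaces, \emph{Positivity} 27 (2023).
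\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.
\bibitem{Fu} S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, \emph{Math. Oper. Res.} 5 (1980), 186--196.
\bibitem{GKS} H. Gunawan, E. Kikianty, C. Schwanke, Discrete Morrey spaces and their inclusion properties, \emph{Math. Nachr.} 291 (2018), 1283--1296.
\bibitem{HS17} D.~D. Haroske, L. Skrzypczak, Embeddings of weighted Morrey spaces, \emph{Math. Nachr.} 290 (2017), 1066--1086.
\bibitem{HS} D.~D. Haroske, L. Skrzypczak, Morrey sequence spaces: Pitt's theorem and compact embeddings, \emph{Constr. Approx.} 51 (2020), 505--535. Statements are numbered as in arXiv:1807.01184.
\bibitem{HS25} D.~D. Haroske, L. Skrzypczak, Generalised Morrey sequence spaces, arXiv:2502.13517.
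\bibitem{Kal} N.~J. Kalton, Compact and strictly singular operators on Orlicz function spaces, \emph{Israel J. Math.} 26 (1977), 126--136.
\bibitem{LR} P.~G. Lemari\'e-Rieusset, Multipliers and Morrey spaces, \emph{Potential Anal.} 38 (2013), 741--752.
\bibitem{Liu} Z. Liu, Embeddings of generalized weighted Morrey spaces, arXiv:2610.09241.
\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.
\bibitem{Mor} C.~B. Morrey, On the solutions of quasi-linear elliptic partial differential equations, \emph{Trans. Amer. Math. Soc.} 43 (1938), 126--166.
\bibitem{Nak} E. Nakai, A characterization of pointwise multipliers on the Morrey spaces, \emph{Sci. Math.} 3 (2000), 445--454.
\bibitem{Pin} A. Pinkus, A simple proof of the Hobby--Rice theorem, \emph{Proc. Amer. Math. Soc.} 60 (1976), 82--84.
\bibitem{Pitt} H.~R. Pitt, A note on bilinear forms, \emph{J. London Math. Soc.} 11 (1936), 174--180.
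\bibitem{PR} M. Popov, B. Randrianantoanina, \emph{Narrow Operators on Function Spaces and Vector Lattices}, De Gruyter, 2013.
\bibitem{Ros} H.~P. Rosenthal, On quasi-complemented subspaces of Banach spaces, with an appendix on compactness of operators from $L^p(\mu)$ to $L^r(\nu)$, \emph{J. Funct. Anal.} 4 (1969), 176--214.
\end{thebibliography}

\end{document}
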